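# Countable universal graphs with one forbidden induced subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite graphs $H$ for which the countable graphs with no induced copy of $H$ have a universal member. Up to complementation, they are the complete graphs, $P_4$, $P_3$, $P_3+K_1$ and $P_3+2K_1$.

## 1. Introduction

Throughout, copies and embeddings are *induced*, and *$H$-free* means having no induced copy of $H$. A countable $H$-free graph is *universal* if every countable $H$-free graph embeds in it. For which finite $H$ does one exist?

**Previous results.** Most work concerns the corresponding question for a forbidden ordinary subgraph. Füredi and Komjáth [FK] settled the 2-connected constraints, and Cherlin, Shelah and Tallgren [CS07, CT] settled trees. Cherlin and Shelah [CS14] proved that a block path admitting a universal graph has complete blocks. These non-existence proofs do not carry over to induced constraints, because a host can destroy an induced copy by adding edges.

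For finite *sets* of forbidden induced subgraphs, Cherlin [Ch] proved the question undecidable. For a single graph, universal graphs were known for $K_n$ (Henson [He]) and $P_4$ (Covington [Co]). They also follow from structure theorems for $P_3$ and for the paw $\overline{P_3+K_1}$ (Olariu [Ol]). I know of no earlier general non-existence theorem for one induced constraint.

We solve the problem completely. Here $P_n$ has $n$ vertices, $+$ denotes disjoint union, and $\vee$ denotes join.

**Theorem.** *For a finite graph $H$ with at least two vertices, the following are equivalent.*

1. *There is a countable universal $H$-free graph.*
2. *There is an $\aleph_0$-categorical countable universal $H$-free graph.*
3. *$H$ or $\overline H$ is a complete graph, $P_4$, $P_3$, $P_3+K_1$ or $P_3+2K_1$.*

*For every other $H$, it takes $2^{\aleph_0}$ countable $H$-free graphs to contain all the countable $H$-free graphs.*

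The new parts are the non-existence theorem and the positive case $P_3+2K_1$. The answer is not monotone in $H$, since $P_3+2K_1$ contains $K_2+2K_1$. The theorem makes Cherlin's decision problem decidable for one constraint. It also identifies exactly which of these classes have the $\aleph_0$-categorical universal graphs used in [BG] to study sandwich problems.

**Method.** We adapt the strategy of [CS14]: *prune* a minimal counterexample, and use a template of large girth, as in [FK], to propagate information from a finite set through an infinite graph. In those papers the information is that two embeddings agree on a vertex. This often cannot be forced here, since vertices may be duplicated. We instead propagate the *adjacency between the images of two embeddings*.

Gluing perturbed copies of $H$ along pairs, and passing to 3-cores in $H$ or $\overline H$, are ideas used for a different problem in [BGJMS].

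**Notation.** Put $h=|H|$. *True twins* have equal closed neighbourhoods, and *false twins* have equal open neighbourhoods. A *hole* is an induced cycle of length at least 4. The *3-core* is the largest induced subgraph of minimum degree at least 3. A *separation* $(Z,S,W)$ is a partition of the vertices with nonempty *sides* $Z,W$ and no $Z$–$W$ edges. Its *order* is $|S|$.

## 2. Wild graphs and pruning

Let $G,G'$ contain a common finite vertex set, the *base*. An *amalgam* is an $H$-free graph with embeddings of $G$ and $G'$ that agree on the base. The two images may overlap elsewhere. We usually write $x$ for a vertex of the first image and $x'$ for a vertex of the second. The adjacency of any such vertex to the base is known.

Call $H$ **wild** if there are $2^{\aleph_0}$ countable $H$-free graphs with a common finite base, no two of which have an amalgam. The base has only countably many maps into a countable graph. Hence a wild $H$ satisfies the last sentence of the Theorem. Wildness is invariant under complementation.

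Our first lemma is an induced form of the local pruning of [CS14].

**Lemma 1.** *If $v$ is a dominating vertex of $H$ and $H-v$ is wild, then $H$ is wild.*

*Proof.* Add a dominating vertex to each graph of the witnessing family, and put it in the base. All dominating vertices of $H$ are twins, so the new graphs are $H$-free. In an $H$-free amalgam, the neighbourhood of the new vertex would be an $(H-v)$-free amalgam of the old graphs. ∎

**Lemma 2.** *Let $H_0$ be obtained by contracting each class of true twins of $H$ to a vertex. If $H_0$ is wild, then $H$ is wild.*

*Proof.* In each graph of the witnessing family, replace base vertices by $h$-cliques and other vertices by countably infinite cliques. Since $H_0$ has no true twins, the results are $H_0$-free, hence $H$-free.

Suppose the blow-ups of $G$ and $G'$ have an $H$-free amalgam. Take finitely many non-base cliques from the two images. By the bipartite Ramsey theorem, shrink them to disjoint $h$-cliques, any two of which are complete or anticomplete to each other. Contracting these and the base cliques gives an $H_0$-free graph, since a copy of $H_0$ would expand to a copy of $H$. By compactness, $G$ and $G'$ have an $H_0$-free amalgam, a contradiction. ∎

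## 3. Propagation along a template of large girth

Free groups are residually finite. So for any finite set of labels there is a finite group $\Lambda$ with elements $s_j$, one per label, satisfying no nontrivial reduced relation of length at most $10h$. We always choose $\Lambda$ in this way.

In each auxiliary graph below, an edge labelled $j$ multiplies the $\Lambda$-coordinate by $s_j$, and no vertex has two incoming or two outgoing edges with the same label. Cycles therefore spell reduced relations, and the girth exceeds $10h$.

### Relays

A pair of vertices has *sign* $+$ if it is an edge, and sign $-$ otherwise. A **relay of sign $\tau$** is a finite graph $R$ with a *centre* $w$, whose other vertices are divided into a set $I$ of *inputs* and a set of *outputs*. Pairs containing $w$ are *spokes*. We require all output spokes to have sign $\tau$, and we require the following for each output $u$:

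> **(R)** If $R[I\cup\{u\}]$ is embedded in an $H$-free graph, and a further vertex $w'$ has the same neighbours in $I$ as $w$, then $w'u$ has sign $\tau$.

Given relays $R_+$ and $R_-$ of the indicated signs, a *tree of relays* is built by repeatedly gluing on a new copy of either, at one vertex or along a spoke. In the latter case, an input spoke of one relay is identified with an output spoke of the same sign in the other, with the centres at opposite ends. No spoke is used twice.

**Lemma 3.** *Suppose that, for each sign $\sigma$, the relay $R_\sigma$ has at least three more outputs than $R_+$ and $R_-$ together have input spokes of sign $\sigma$. If some 2-connected induced subgraph $K$ of $H$ occurs in no tree of relays, then $H$ is wild.*

*Proof.* Give each relay an extra input adjacent only to its centre. In (R) we then need not assume $w'\ne u$, as this input distinguishes them. Trees of relays remain $K$-free: an extra spoke is either a bridge or a spoke of a neighbouring relay, which is then in effect glued at one vertex.

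For each input $j$ of either relay, let $\tau(j)$ be the sign of its relay and $\sigma(j)$ the sign of its spoke. Choose distinct outputs $o(j)$ of $R_{\sigma(j)}$. Keep one *spare* output in each relay and delete the other unused outputs.

The template $P$ has vertex set $\Lambda\times\mathbb Z\times\{+,-\}$, the second coordinate being the *layer*. Its edges are
$$(x,i,\sigma(j))\to(xs_j,i+1,\tau(j)),\qquad (x,i,+)\to(xs_*,i,-).$$
The first kind are labelled $j$. The second kind, labelled $*$, are *switches*.

Let $\varepsilon\in\{+,-\}^{\mathbb Z}$ with $\varepsilon_i=+$ for $i\le0$. Form $G_\varepsilon$ on $V(P)$ by placing a copy of $R_\tau$ with centre $v$ at each $v=(x,i,\tau)$, as follows:

- input $j$ is the in-neighbour of $v$ along label $j$;
- output $o(j)$ is its out-neighbour along label $j$;
- the spare output is its switch neighbour if $\varepsilon_i=\tau$, and is omitted otherwise.

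By the girth, these copies are induced. Edges of $G_\varepsilon$ join vertices at $P$-distance at most 2, and balls of radius $2h+1$ in $P$ are trees. A copy of $K$ would therefore lie in a tree of relays. So $G_\varepsilon$ is $H$-free.

Take layer 0 as the base, and consider an amalgam of $G_\varepsilon$ and $G_{\varepsilon'}$. We claim that for each template edge $vu$ from a layer $i\ge0$ to layer $i+1$, both $v'u$ and $vu'$ are pairs of distinct vertices with the sign of $vu$. For $i=0$ this holds because $v=v'$. For $i>0$, induction shows that $v'$ agrees with $v$ on the inputs of the relay at $v$, so (R) applies. The same holds with the images exchanged.

If $\varepsilon\neq\varepsilon'$, we may assume $\varepsilon_i=+$ and $\varepsilon'_i=-$. Take a switch $v\to u$ in layer $i$. The relay at $v$ in the first image forces $v'\sim u$. The relay at $u'$ in the second forces $u\not\sim v'$. This is a contradiction. ∎

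### Constructing relays

Reverse the sign of one pair $wu$ of $H$. The result is a relay with centre $w$ and single output $u$. Call it a *gadget*.

To obtain many outputs, we *share* a set $S$ of its inputs. Use the labels $(k,a)$ with $1\le k\le 2h$ and $a\in S$. Take a copy of the gadget for each $(x,k)\in\Lambda\times\{1,\dots,2h\}$, and identify all the centres. Identify input $a\in S$ of copy $(x,k)$ with the element $(xs_{k,a},a)$ of $\Lambda\times S$. This gives a relay with $2h|\Lambda|$ outputs and $|S||\Lambda|$ shared inputs.

The incidence graph of copies and shared inputs has girth greater than $10h$. It becomes a forest when restricted to any $h$ shared inputs. Consequently:

> **(S)** A set of at most $h$ vertices that lies in no single copy is disconnected after deleting the centre, or after deleting both ends of a shared spoke.

**Proposition 4.** *$H$ is wild in each of these cases.*

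(a) *Its 3-core is 3-connected and not complete.*

(b) *It consists of a clique $Q$ with $|Q|\ge4$ and a stable set of vertices of degree at most 2, two of which have degree 2 and different neighbourhoods.*

*Proof.* We choose one gadget of each sign and share all inputs, using the same group $\Lambda$. The numerical hypothesis of Lemma 3 then holds. By (S), a 3-connected induced subgraph on at most $h$ vertices in a tree of relays lies in one gadget.

(a) Let $K$ be the 3-core. Obtain the gadgets by adding an edge to $K$ and by deleting an edge from $K$. The 3-core of either gadget lies within $V(K)$, and this set now spans the wrong number of edges. So the gadgets, and hence the trees, are $K$-free.

(b) Call the degree-2 vertices *ears*. Let $K$ consist of $Q$ and all $r$ ears, and let $w,u$ be ears with different neighbourhoods. Use centre $w$ in both gadgets, adding $wu$ in one and deleting an edge at $w$ in the other.

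Every $|Q|$-clique in a tree of relays is the set $Q$ of some gadget. A vertex outside that gadget has at most one neighbour in $Q$, by the girth and because a spoke of its relay contains at most one vertex of $Q$. Neither gadget has $r$ pairwise nonadjacent vertices with exactly two neighbours in $Q$. So the trees are $K$-free. ∎

### Atoms

An *atom* is a graph with no separation $(Z,S,W)$ in which $S$ is a clique of size at most 2, possibly empty. The smallest non-complete atom is $C_4$. The join of two non-complete graphs is an atom, since any cutset contains one of them. We use a standard fact:

> **(A)** If $K$ is a maximal induced atom of $H$, then the neighbourhood of each component of $H-K$ is a clique of size at most 2.

This follows by induction: split $H$ along such a clique and consider the piece containing $K$.

The *span* of an order-2 separation of an atom is the length of a shortest cycle meeting both sides. Such a cycle is a hole.

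**Proposition 5.** *Let $K$ be a maximal induced atom of $H$ that is the only copy of itself in $H$. Suppose its maximum span is $L\in\{4,5\}$. Suppose also that $H$ has a separation $(Z,\{p,q\},W)$ with $|Z|\le2$, where $p$ has exactly one neighbour $z$ in $Z$, this neighbour lies in $K$, and every cycle through $pz$ has length at least $L$. Then $H$ is wild.*

*Proof.* For $R_+$, add a missing edge $wu$ of $K$ and share only the inputs adjacent to $w$. By (A), an atom of this gadget lies in $V(K)$ or in an unchanged part of $H$. So the gadget is $K$-free. All shared spokes are edges, so $R_+$ is $K$-free by (S).

For $R_-$, delete $pz$, take $p$ as centre, and replace the output $z$ by many twins. Use true twins if $L=4$ and false twins if $L=5$. With enough twins, the numerical hypothesis of Lemma 3 holds. The enlarged set $Z^+$ has no outside neighbour except $q$, so a copy of $K$ would lie in $H-Z$ or in $Z^+\cup\{q\}$. The first is excluded by uniqueness. The second has no hole of length $L$. So $R_-$ is $K$-free.

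Consider a tree of relays and a non-edge spoke $wu$ used for gluing. It is an output spoke of a copy $R$ of $R_-$ with centre $w$. We claim that *on the side containing $R$, the distance from $w$ to $u$ is at least $L-1$*.

Use induction on the size of that side. Paths inside $R$ are long enough by the hypothesis on $pz$. Any other shortest path starts through a branch glued along a non-edge spoke $wv$ of $R$. If $v$ is an input, this initial segment has length at least $L-1$ by induction. If $v$ is another output, the segment has length at least 2, and the rest has length at least $L-3$ by our choice of twins. This proves the claim.

A copy of $K$ cannot be split by a gluing at a vertex or an edge, since $K$ is an atom. A split at a non-edge would have span at least $(L-1)+2>L$. Thus any copy lies in one relay, which is impossible. Apply Lemma 3. ∎

**Corollary 6.** *Suppose $H$ has no hole of length at least 5, and $K$ is a maximal non-complete atom that is the only copy of itself. If some vertex of $K$ has degree 2 in $H$ and nonadjacent neighbours, then $H$ is wild.*

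*Proof.* Apply Proposition 5 with $L=4$ and $Z$ consisting of that vertex. ∎

## 4. The remaining obstructions

### The diamond

The *diamond* is $K_4$ minus an edge. Its degree-3 vertices form the *spine*, and the others are the *tips*. Let $\Delta$ be the diamond with one leaf added at a spine vertex and another at a tip.

**Proposition 7.** *Every induced subgraph $H$ of $\Delta$ containing the diamond is wild.*

*Proof.* On $\Lambda\times\mathbb Z$, join $(x,i)$ to $(xs_1,i+1)$ and $(xs_2,i+1)$. Regard this as an incidence graph, with *points* in even layers and *lines* in odd layers. Let $G$ be the collinearity graph on the points. By the girth, $G$ is diamond-free.

Colour $G$ with finitely many colours so that points at distance 1 or 2 have different colours. For each colour, add a vertex adjacent exactly to that class. Let $T$ contain one point from each of the layers $4,8,12,\dots$. For $\varepsilon\subseteq T$, form $G_\varepsilon$ by adding a vertex $t$ with neighbourhood $\varepsilon$. No triangles have been added. The base consists of layer 0, the colour vertices and $t$.

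In an amalgam, we claim that $a\sim v'$ and $a'\sim v$ whenever $a,v$ are adjacent points in layers $i\ge0$ and $i+2$. This is clear for $i=0$. Assume it for $i$, and let $v$ lie in layer $i+2$. Two lines of layer $i+1$ pass through $v$. Take the layer-$i$ points $a,a_2$ of one and a layer-$i$ point $b$ of the other. All three are adjacent to both $v$ and $v'$.

Let $y$ be a neighbour of $v$ that is either in layer $i+4$ or equal to $t$. The colour vertices show that $y\ne v'$. Suppose $y\not\sim v'$, so that $v\neq v'$. If $v\sim v'$, take the diamond with spine $v,v'$ and tips $a,b$. Otherwise take the diamond with spine $a,a_2$ and tips $v,v'$. In either case, $y$ and the colour vertex of $a$ extend it to $\Delta$, which is impossible. Hence $y\sim v'$.

With the symmetric argument, this completes the induction. Taking $y=t$ gives $\varepsilon=\varepsilon'$. ∎

### Stars

**Proposition 8.** *For $n\ge3$, both $K_{1,n}$ and $K_1\vee(P_3+(n-2)K_1)$ are wild.*

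*Proof.* The *points* are the elements of the circle $\mathbb Q/10\mathbb Z$, and the *grid* consists of the multiples of $0.01$. Give each grid point its own colour. Split each open arc between consecutive grid points into two dense sets, each with its own colour.

For real $\alpha\in(1,1.01)$, form $G_\alpha$ by joining distinct points at distance less than $\alpha$. For each colour, add $n-3$ vertices adjacent exactly to that class. Every neighbourhood is covered by $n-1$ cliques, so $G_\alpha$ omits both graphs. The base consists of the grid and the added vertices.

Consider an amalgam of $G_\alpha$ and $G_\beta$ with $\delta=\alpha-\beta>0$. Points at distance at least $0.1$ remain distinct, as the grid distinguishes them. The following configuration is forbidden: a claw of points whose centre differs in colour from its leaves, together with a grid point adjacent to the centre and exactly two leaves. Indeed, the added vertices extend it to $K_1\vee(P_3+(n-2)K_1)$, which contains $K_{1,n}$.

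First, *points $x,y$ from either image with $0\le y-x\le0.9$ are equal or adjacent.* Otherwise take a grid point $g\in[y+0.04,y+0.05]$. The claw with centre $g$ and leaves $x,y,g+1$, together with $g-0.01$, is forbidden.

Now suppose $t$ in the first image and $v$ in the second are nonadjacent, with $d=v-t\in(0.9,1.1]$. In the first image choose $u,z$ with
$$u-t,\ z-u\in(\alpha-\delta/4,\alpha),$$
where $u$ and $v$ have different colours. Then $u\ne v$, as $t$ distinguishes them, so $u\sim v$. Hence $z\sim v$: otherwise the claw $(u;t,v,z)$, with a grid point near $t+0.5$, is forbidden.

In the second image choose $s,y$ with
$$s-v,\ y-s\in(\beta,\beta+\delta/4),$$
where $s$ and $z$ have different colours. Then $s\ne z$, as $v$ distinguishes them, so $s\sim z$. Hence $z\not\sim y$: otherwise the claw $(z;v,s,y)$, with a grid point near $v+0.5$, is forbidden.

The new nonadjacent pair satisfies $y-z\in(d-2\delta,d-\delta)$. Starting from the grid points $0$ and $1.1$ and iterating, we reach a nonadjacent pair at a distance in $(0.88,0.9]$. This contradicts the first assertion. ∎

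### The sun

The *sun* consists of an *inner* triangle and three pairwise nonadjacent *ears*, one adjacent to exactly the ends of each inner edge.

**Proposition 9.** *The sun is wild.*

*Proof.* Take vertices $x_j,y_j$ for $j\in\mathbb Z$. Join $x_j$ to $x_{j+1}$. Join $y_j$ to $x_{j\pm1}$ and to every $x_i$ with $i\equiv j\pmod5$, $i\ne j$. This graph is triangle-free.

Let $X_r,Y_r$ be the residue classes modulo 5. For each $r$, add four *special* vertices with
$$\begin{aligned}
N(b_r)&=X_r\cup X_{r+1}\cup\{c_r,z_r\},& N(z_r)&=X_{r+1}\cup\{b_r\},\\
N(c_r)&=X_r\cup X_{r+1}\cup Y_r\cup\{b_r\},& N(g_r)&=X_r\cup Y_{r+1}.
\end{aligned}$$

Suppose there is a sun. Its inner triangle has a special vertex. If it has just one, the ear on the opposite edge is also special. But the only two special vertices complete to a common edge of non-special vertices are $b_r,c_r$, which are adjacent. So some inner edge is $b_rz_r$ or $b_rc_r$.

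The first is impossible, since the other inner edge at $z_r$ could have no ear. In the second case, the ear opposite $c_r$ must be $z_r$. So the third inner vertex is some $x_{j+1}\in X_{r+1}$, and the ear opposite $b_r$ is $y_j$. The last ear lies in $X_r$. Every vertex of $X_r$ is adjacent to $x_{j+1}$ or $y_j$, a contradiction.

Next fix an edge $st$ of a separate sun, and add its other four vertices to our graph. Given $\varepsilon\subseteq\mathbb N$, do the following for each $k\in\mathbb N$. If $k\in\varepsilon$, join $x_{5k}$ to these four vertices as $s$ is joined to them. Otherwise join $x_{5k+1}$ to them as $t$ is.

This glues a false-twin blow-up of the sun minus $st$ along a stable set. The sun has no false twins and no stable cutset, so the result $G_\varepsilon$ is sun-free. The base consists of $x_0,y_0$, the special vertices and the four new vertices.

In an amalgam, suppose $x_j'\not\sim y_j$, with $j\equiv r$. Then $x'_j\sim x_{j+1}$, since otherwise $b_rc_rx_{j+1}$ has ears $x'_j,y_j,z_r$. Next, $x_{j+1}\not\sim y'_{j+1}$, since otherwise $x'_jx_{j+1}y'_{j+1}$ has ears $b_r,c_{r+1},g_r$.

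Starting at $j=0$ and using symmetry, we get $x'_j\sim x_{j+1}$ and $x_j\sim x'_{j+1}$ for all $j\ge0$. If $\varepsilon$ and $\varepsilon'$ differ at $k$, one of these edges with $j=5k$ restores $st$ and completes a sun. ∎

### The gem and the bull

These two cases share a construction. For $\alpha\in\mathbb R$, put $T=\mathbb Q+\mathbb Q\alpha$ and $D=\{1,2\}\times\{1,2,3\}\times T$. Let $\gamma_{22}=1$, $\gamma_{23}=\alpha$, and let all other $\gamma_{ij}$ be 0. Define five chains of subsets of $D$, indexed by $x,y\in T$:
$$U_i(x)=\{(i,j,t)\in D:t<x\},\qquad V_j(y)=\{(i,j,t)\in D:t+\gamma_{ij}>y\}.$$
Thus $U_i(x)$ meets $V_j(y)$ exactly when $y<x+\gamma_{ij}$. Call the disjoint sets $U_i(x)$ and $V_j(x+\gamma_{ij})$ *linked*.

Suppose that for each $\alpha$ we have a countable $H$-free graph $G_\alpha$ containing $D$. Suppose each chain member $X$ has a *representative* vertex whose neighbourhood in $D$ is $X$. Fix a common finite base containing $(1,1,0)$. In an amalgam, let $N(X)$ be the neighbourhood of the representative in $D\cup D'$.

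**Lemma 10.** *$H$ is wild if the following hold in every amalgam.*

(i) *If $X,Y$ are linked in either image, then $N(X)\cap N(Y)=\emptyset$.*

(ii) *If $X\subsetneq Y$ belong to a chain of either image, and $X'$ is any member of the corresponding chain of the other, then $N(X)\subseteq N(X')$ or $N(X')\subseteq N(Y)$.*

*Proof.* Consider an amalgam with $\alpha\ne\alpha'$. Write $A_i(x,x')$ for $N(U_i'(x'))\subseteq N(U_i(x))$, and $B_j(y,y')$ for $N(V_j(y))\subseteq N(V_j'(y'))$. Then
$$\begin{aligned}
A_i(x,x')&\Rightarrow B_j(y,y')&&\text{if } y>x+\gamma_{ij},\ \ y'<x'+\gamma'_{ij},\\
B_j(y,y')&\Rightarrow A_i(x,x')&&\text{if } x>y-\gamma_{ij},\ \ x'<y'-\gamma'_{ij}.
\end{aligned}$$
For the first implication, a point of $U'_i(x')\cap V'_j(y')$ lies in $N(U_i(x))$. By (i), it lies outside $N(V_j(x+\gamma_{ij}))$. Now (ii) gives $B_j(y,y')$. For the second, a point of $U_i(x)\cap V_j(y)$ likewise lies outside $N(U'_i(y'-\gamma'_{ij}))$, and (ii) applies.

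Compose these implications along closed walks in $K_{2,3}$, using the density of the index sets. For all $m,n\in\mathbb Z$, we find that $A_1(x,x')$ implies $A_1(x_1,x_1')$ whenever
$$x_1>x+m+n\alpha,\qquad x_1'<x'+m+n\alpha'.$$
Since $\alpha\neq\alpha'$, we can choose $m,n$ to obtain $A_1(0,1)$. The base point $(1,1,0)$ refutes this. So $A_1$ never holds. By symmetry the reverse inclusion never holds either, contradicting (ii). ∎

The *gem* is $K_1\vee P_4$. A *horn* of a triangle is an outside vertex with exactly one neighbour in it. The *bull* is a triangle with two nonadjacent horns at different vertices.

**Proposition 11.** *The gem and the bull are wild.*

*Proof.* Extend each chain by its own unlinked members $\bot=\emptyset$ and $\top=D$. All vertices indexed by $\bot$ or $\top$ go in the base. Conditions (i) and (ii) concern only the original members.

**Gem.** Keep $D$ stable. For each extended chain take a clique of vertices $c_X$, with $c_X$ representing $X$. Also join $c_X,c_Y$ when $X,Y$ are linked.

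Link edges lie in no triangle, so a gem would lie in the union of $D$ and one clique. That graph is $P_4$-free, because the neighbourhoods in $D$ are nested.

For (i), let $p,\tilde p$ be the top vertices of the two chains. A common neighbour of $c_X,c_Y$ in $D\cup D'$ would dominate the induced path $p\,c_X\,c_Y\,\tilde p$.

For (ii), we show that representatives $c_1,c_2$ from corresponding chains have comparable neighbourhoods in $D\cup D'$. Otherwise choose $d_1$ adjacent only to $c_1$, and $d_2$ adjacent only to $c_2$. Then $c_\top$ dominates an induced $P_4$, namely:

- $d_1c_1c_\bot c_2$, if $c_1\not\sim c_2$;
- $d_1c_1c_2d_2$, if $c_1\sim c_2$ and $d_1\not\sim d_2$;
- $c_\bot c_1d_1d_2$, if $d_1\sim d_2$.

**Bull.** Keep $D$ stable, and add a base vertex $g$ with neighbourhood $D$. For each member $X$ of each extended chain, take vertices $a_X,b_X,c_X,k_X$, with $b_X$ the representative. Join both $b_X$ and $c_X$ to the points of $X$. Within a chain, make the $k$'s a clique, join every $a$ to every $b$, and put
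$$a_X\sim k_Y\iff Y\subseteq X,\qquad b_X\sim k_Y\iff X\subseteq Y,\qquad c_X\sim a_Y\iff Y\subseteq X.$$
Finally, join $c_X,c_Y$ when $X,Y$ are linked.

No triangle contains $g$, a point of $D$ or a $c$-vertex. There are four kinds of triangle, and in each, horns at different vertices are adjacent:

- *Three $k$'s.* The horns are $a$'s at the lowest vertex and $b$'s at the highest.
- *$b_Xk_Yk_W$ with $X\subseteq Y\subsetneq W$.* There is no horn at $k_Y$. Horns at $k_W$ are $b_V$ with $V\supseteq X$. Horns at $b_X$ are $a$'s or points of $X$.
- *$a_Xk_Yk_W$ with $Y\subsetneq W\subseteq X$.* There is no horn at $k_W$. Horns at $k_Y$ are $a_V$ with $V\subseteq X$. Horns at $a_X$ are $b$'s or $c_V$ with $V\supseteq X$.
- *$b_Xk_Ya_W$ with $X\subseteq Y\subseteq W$.* There is no horn at $k_Y$. Horns at $b_X$ are points of $X$ or $a_V$ with $V\subseteq Y$. Horns at $a_W$ are $b_V$ or $c_V$ with $V\supseteq Y$.

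So the graph is bull-free.

Consider an amalgam, and let $d\in D\cup D'$. Let $b$ be a non-base $b$-vertex and $t$ a non-base $a$- or $k$-vertex, from corresponding chains in either image. Then *$dbt$ is not a triangle*, since $g$ and $k_\bot$ would be nonadjacent horns.

For (i), if $d\sim b_X$, then $d$ is therefore a horn of $a_Xb_Xk_X$. So is $c_X$, and hence $d\sim c_X$. If also $d\sim b_Y$ with $X,Y$ linked, the triangle $dc_Xc_Y$ has nonadjacent horns $g$ and the vertex $a_\bot$ of the chain of $X$. This proves (i).

For (ii), let $b'$ represent $X'$. Suppose $d_1\in N(X)\setminus N(X')$ and $d_2\in N(X')\setminus N(Y)$. Then $b'\not\sim b_X$, since otherwise $b'b_Xk_\top$ has nonadjacent horns $d_1,k_\bot$. Similarly $b'\not\sim b_Y$.

If $b'\not\sim k_X$, then $b_Xk_Xk_\top$ has nonadjacent horns $d_1,b'$. If $b'\sim k_X$, then $b'k_Xk_\top$ has nonadjacent horns $d_2,b_Y$. Both are impossible, so Lemma 10 applies. ∎

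## 5. Every unlisted graph is wild

Call a graph *listed* if it satisfies condition 3 of the Theorem. Let $F=\overline{P_3+2K_1}$, which is $K_4$ with one extra vertex of degree 2.

Suppose $H$ is a smallest graph with at least two vertices that is neither listed nor wild. We may replace $H$ by $\overline H$ at any point.

**Step 1: $H$ has no dominating or isolated vertex.**

Otherwise we may write $H=K_1\vee M$, and $M$ is listed by Lemma 1. The possibilities are as follows.

| $M$ | Conclusion for $H$ |
|---|---|
| $K_n$, $2K_1$, $K_2+K_1$, paw | listed |
| $nK_1$ with $n\ge3$, or $P_3+2K_1$ | wild by Proposition 8 |
| $P_3$, $P_3+K_1$ | wild by Proposition 7 |
| $P_4$ | wild by Proposition 11 |
| $F$ | 3-connected, so wild by Proposition 4(a) |

**Step 2: $H$ has no twins.**

Otherwise we may assume it has true twins. By Lemma 2, its quotient $H_0$ is listed. As $H_0$ has no true twins and no dominating vertex, it is edgeless, $P_3+K_1$, $P_3+2K_1$ or $P_4$.

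In the first three cases $H=K_s+X$, with $s\geq 2$ and $|X|\ge2$. If both are at least 3, then $\overline H$ is 3-connected and Proposition 4(a) applies. Otherwise we may take $s=2$, so $\overline H=2K_1\vee\overline X$. If $X$ is disconnected, this is again 3-connected. If $X$ is connected, it has a dominating vertex. That vertex has degree 2 in the atom $\overline H$, and Corollary 6 applies.

If $H_0=P_4$, then $\overline H$ consists of stable sets $A,B,C,D$, with consecutive sets completely joined. Assume $|B|\ge|C|$.

- If $|C|\ge3$, then $\overline H$ is 3-connected.
- If $|C|=2$, then $\overline H$ is an atom, and Corollary 6 applies to a vertex of $D$.
- If $|C|=1<|B|$, then $D$ consists of leaves and $\overline H-D$ is a complete bipartite atom. Corollary 6 applies if $|B|=2$ or $|A|=1$. Otherwise Proposition 4(a) applies.
- If $|B|=|C|=1$, then $H$ is the clique $A\cup D$ with two further vertices, whose neighbourhoods are $A$ and $D$. Assume $|A|\ge|D|$. Use Proposition 4(a) if $|A|\ge3$, Proposition 4(b) if $|A|=|D|=2$, and Proposition 7 if $|A|=2$ and $|D|=1$.

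**Step 3: in $H$ and in $\overline H$, every separation of order at most 2 has a side of size at most 2.**

Suppose $H$ has such a separation $(Z,S,W)$ with $|Z|,|W|\ge3$. Then $J=\overline H[Z\cup W]$ is 3-connected. It is not complete, since otherwise six vertices of $H$ would have neighbourhoods inside $S$, giving twins.

Adding a vertex with at least three neighbours preserves 3-connectivity. The only other way for $S$ to enter the 3-core of $\overline H$ is as two adjacent vertices, each with exactly two neighbours in $J$. These pairs of neighbours differ by Step 2, so 3-connectivity is again preserved. Proposition 4(a) gives a contradiction.

We also note that a side of size at most 2 in such a separation misses the 3-core. Otherwise it would consist of two twins of degree 3.

**Step 4: all induced atoms of $H$ and $\overline H$ are complete.**

Suppose not. Call $J\in\{H,\overline H\}$ *suitable* if it has a largest non-complete atom $K$ that is the only copy of itself in $J$.

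If a largest non-complete atom $K$ has at least five vertices, then (A) and Step 3 show that every component of $J-K$ has at most two vertices. Hence $J$ is suitable.

Suppose instead that all non-complete atoms in both graphs are 4-cycles, and that $J$ has two of them. By (A), $J$ has a separation of order at most 2, with the two cycles on opposite sides and an edge within each side. In $\overline J$ the sides together induce a non-complete atom, so each has two vertices. Thus $J$ consists of two 4-cycles sharing an edge, and $\overline J$ has exactly one induced 4-cycle. So in every case some $J$ is suitable.

If its atom $K$ is 3-connected, then $K$ is the 3-core and Proposition 4(a) applies. Otherwise take a separation of $K$ with cutset $\{p,q\}$ and maximum span $L$. By (A) it extends to a separation $(Z,\{p,q\},W)$ of $J$. By Step 3 we may assume $|Z|\le2$.

Both $p$ and $q$ have neighbours in $Z\cap K$, and there are no twins. So one of them, say $p$, has exactly one neighbour $z$ in $Z$, and $z\in K$. Since $p\not\sim q$, a cycle through $pz$ meets both sides. By (A), its excursions outside $K$ can be replaced by edges, so it has length at least $L$. Proposition 5 therefore applies unless $L\ge6$.

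In that case $J$ has a hole $C$ of length at least 6 through $p,z,q$. Its complement is 3-connected, so $\overline J$ is suitable too. Repeating the argument in $\overline J$, we obtain a side $Z^*$ and a hole $C^*$ of length at least 6 through $p^*,z^*,q^*$.

Now $C^*$ lies in the 3-core of $J$, so $Z\cap C^*=\emptyset$. Likewise $Z^*\cap C=\emptyset$. Thus $z^*\notin Z\cup\{p,q\}$, so $z,z^*$ are distinct and nonadjacent in $J$. Symmetrically, they are nonadjacent in $\overline J$, which is absurd.

**Step 5: the split case.**

By Step 4, $H$ omits $C_4$, $C_5$ and $2K_2$. By the Földes–Hammer theorem [FH], it is the union of a clique $Q$ and a stable set $I$. We may assume that $Q$ is a maximum clique and, by complementing, that no stable set is larger than $Q$.

Step 4 also excludes $K_5$ minus an edge, and its complement. Together with Steps 1 and 2, this gives:

- vertices of $I$ have degree 1 or 2, and distinct neighbourhoods;
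- vertices of $Q$ have distinct neighbourhoods in $I$, none equal to $I$;
- a vertex of $Q$ with a neighbour in $I$ has at most two non-neighbours in $I$.

Write $Q=\{1,2,\dots\}$, and describe $H$ by listing the neighbourhoods of the vertices of $I$. If $|Q|=2$, then $H=P_4$, which is listed.

If $|Q|=3$, then $|I|$ is 2 or 3. In the first case $H$ is $(1,2)$, the bull. In the second, every vertex of $Q$ has a neighbour in $I$. The possibilities are $(12,13,23)$ and $(1,2,3)$, which are the sun and its complement, and $(1,2,13)$ and $(1,12,23)$, which are $\Delta$ and its complement. All are wild.

Let $|Q|\ge4$. By Proposition 4(b), at most one vertex of $I$ has degree 2. If none does, there are at least $|Q|-1$ leaves and at most three. So $|Q|=4$ and $H$ is $(1,2,3)$.

If one does, say with neighbourhood $12$, then we may assume there are leaves at 1 and 3, since there are no twins. Vertex 3 now has two non-neighbours in $I$, so there are no further leaves. Hence $|Q|=4$ and $H$ is $(12,1,3)$.

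In both cases Proposition 4(b) applies to $\overline H$, with clique $I\cup\{4\}$. This final contradiction proves that every unlisted graph is wild.

## 6. The listed graphs

It remains to prove that 3 implies 2. For $K_n$ use the Henson graph [He], which is edgeless when $n=2$. For $P_4$ use Covington's $\aleph_0$-categorical universal $P_4$-free graph [Co]. For $P_3$ use infinitely many disjoint infinite cliques.

Each component of a paw-free graph is triangle-free or complete multipartite [Ol]. So for the paw, take infinitely many disjoint copies of both the triangle-free Henson graph and the complete multipartite graph with infinitely many infinite parts.

By complementation, only $F$ remains.

**Proposition 12.** *There is an $\aleph_0$-categorical universal $F$-free graph.*

*Proof.* A *lined graph* is a graph with a family of induced complete multipartite subgraphs, called *lines*, each with at least four parts, such that:

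- **(L1)** no two lines share an edge;
- **(L2)** a vertex outside a line has neighbours in at most one of its parts;
- **(L3)** every $K_4$ lies in a line.

A lined graph is $F$-free, since (L2) and (L3) would put any copy of $F$ inside a line, and $F$ is not complete multipartite.

Conversely, in an $F$-free graph take as lines the maximal complete multipartite induced subgraphs containing $K_4$. Then (L3) holds. To check (L2), suppose $x\notin\ell$ is adjacent to both ends of an edge of a line $\ell$. A vertex with two neighbours in a $K_4$ has at least three, so $x$ is complete to a triangle $T$ of $\ell$.

If $x$ had a neighbour and a non-neighbour in one part, these three vertices and two suitable vertices of $T$ would induce $F$. So $x$ is complete or anticomplete to each part. It is anticomplete to at most one, since otherwise it has exactly two neighbours in some $K_4$. Thus $\ell\cup\{x\}$ is complete multipartite, contrary to maximality. This proves (L2).

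If two lines share an edge, (L2) puts all the other parts of either line in the other line, and then the remaining two parts as well. This proves (L1).

**The expansion.** Regard a lined graph as a structure whose elements are its vertices, its lines, and the parts of each line. Include predicates for these three sorts, adjacency and incidence. Include partial functions giving:

- the line of a part;
- the line through an edge;
- the part of $\ell$ containing a vertex $v\in\ell$;
- the part of $\ell$ containing the neighbours of a vertex $v\notin\ell$, if it has any there;
- the part of $\ell$ containing $\ell\cap\ell'$, if $\ell'\ne\ell$ meets $\ell$.

The last is well defined by (L1). Make each function total by returning its first argument where it is undefined.

The functions create no vertices, and every part they create belongs to a line already present. So the size of a generated substructure is bounded in terms of the number of generators. Let $\mathcal K$ be the class of finite substructures of these structures. We prove amalgamation, allowing an empty base.

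**Amalgamation.** Let the structures of lined graphs $G_1,G_2$ intersect in a common substructure $A$. Take their union, merging the two versions of each line and each part in $A$. Join all vertices lying in different parts of a line, and call the result $G$. Every new edge joins $G_1\setminus A$ to $G_2\setminus A$ and lies in a line of $A$.

(a) *If two lines of $A$ meet in $G$, they meet in both $G_1$ and $G_2$, and their whole intersection lies in one part of each.* This holds because $A$ is closed under the last function.

It follows that no new edge lies in two lines or inside a part. An edge with both ends in $A$ has its line, if any, in $A$. Hence lines are induced, and (L1) holds.

(b) *If $\ell\in A$ and $v\in G_1\setminus\ell$ has a neighbour $w\in\ell$, then $v$ has a neighbour in the same part of $\ell$ in $G_1$.* This is clear if $w\in G_1$, and follows from closure if $v\in A$. Otherwise $vw$ is a new edge in a line $\ell_0\in A$. By (a), $G_1$ has a vertex of $\ell\cap\ell_0$ in the same parts as $w$, and this vertex is adjacent to $v$.

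By (b) and its symmetric version, (L2) holds for lines in $A$. Let $\ell$ be a line of $G_1$ outside $A$, and suppose $v\in G_2\setminus A$ is adjacent to both ends of an edge $xy$ of $\ell$. Not both ends are in $A$; say $x\notin A$. Then $vx$ lies in a line $\ell_0\in A$, and (L2) for $\ell_0$ gives $y\in\ell_0$. This contradicts (L1). So (L2) holds for all lines.

A $K_4$ with a new edge lies in that edge's line by (L2). Any other $K_4$ lies in $G_1$ or $G_2$. Thus (L3) holds. Finally, (a) and (b) show that the functions on $G_1$ and $G_2$ are unchanged, so both are substructures of $G$.

Hence $\mathcal K$ is a uniformly locally finite Fraïssé class in a finite language. The limit of such a class is $\aleph_0$-categorical and embeds every countable structure whose finitely generated substructures lie in the class [Ho, §§7.1, 7.4]. The graph on its vertices is therefore $F$-free, universal and $\aleph_0$-categorical. ∎

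Thus 3 implies 2, and 2 trivially implies 1. Section 5 shows that 1 implies 3 and gives the final assertion. The Theorem is proved.

## References

[BG] M. Bodirsky and S. Guzmán-Pro, *A CSP approach to graph sandwich problems*, arXiv:2510.09128.

[BGJMS] M. Bonamy, C. Groenland, T. Johnston, N. Morrison and A. Scott, *Infinite induced-saturated graphs*, arXiv:2506.08810.

[Ch] G. Cherlin, *Forbidden substructures and combinatorial dichotomies: WQO and universality*, Discrete Math. 311 (2011).

[CS07] G. Cherlin and S. Shelah, *Universal graphs with a forbidden subtree*, J. Combin. Theory Ser. B 97 (2007), 293–333.

[CS14] G. Cherlin and S. Shelah, *Universal graphs with a forbidden subgraph: block path solidity*, arXiv:1404.5757.

[CT] G. Cherlin and L. Tallgren, *Universal graphs with a forbidden near-path or 2-bouquet*, J. Graph Theory 56 (2007), 41–63.

[Co] J. Covington, *A universal structure for N-free graphs*, Proc. London Math. Soc. (3) 58 (1989), 1–16.

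[FH] S. Földes and P. L. Hammer, *Split graphs*, Congr. Numer. 19 (1977), 311–315.

[FK] Z. Füredi and P. Komjáth, *On the existence of countable universal graphs*, J. Graph Theory 25 (1997), 53–58.

[He] C. W. Henson, *A family of countable homogeneous graphs*, Pacific J. Math. 38 (1971), 69–83.

[Ho] W. Hodges, *Model Theory*, Cambridge University Press, 1993.

[Ol] S. Olariu, *Paw-free graphs*, Inform. Process. Lett. 28 (1988), 53–54.
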